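\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\CZ}{\mu_{CZ}}

\begin{document}

\title[Dynamical convexity of the rotating Kepler problem]{An elementary proof of dynamical convexity for the rotating Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers, Fish, Frauenfelder and van Koert proved that below the critical energy the bounded component of the regularized rotating Kepler problem is dynamically convex, and that the double cover of the retrograde circular orbit is its only contractible orbit of index $3$. We give a short proof which works on a single energy level and uses only the equations of motion in Levi-Civita coordinates. A few more lines give one formula for the indices of all periodic orbits.
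\end{abstract}

\maketitle

\section{Introduction}

If one primary in the planar circular restricted three-body problem has no mass, the satellite obeys the Kepler equations in a uniformly rotating frame. This system is the starting point for applying holomorphic curves to small mass ratios, and such applications require control of Conley-Zehnder indices. The relevant condition is \emph{dynamical convexity}: no contractible periodic orbit has index less than $3$. Since most periodic orbits here are degenerate, index always means the lower semi-continuous index $\CZ$ of Hofer-Wysocki-Zehnder \cite{HWZ}, which is recalled in Appendix~\ref{app}.

The purpose of this article is a short proof of the main result of \cite{AFFK}.

\begin{theorem}[Albers-Fish-Frauenfelder-van Koert]\label{thm:main}
Fix a Jacobi energy below the critical value $-\frac32$, and let $\gamma$ be a contractible periodic orbit on the bounded component of the regularized energy hypersurface of the rotating Kepler problem. If $\gamma$ is the double cover of the retrograde circular orbit, then $\CZ(\gamma)=3$. Otherwise $\CZ(\gamma)\geq5$. In particular, this component is dynamically convex.
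\end{theorem}

The proof in \cite{AFFK} computes the indices of the circular orbits and then varies the energy, following each torus of periodic orbits back to the circular orbit from which it bifurcates. It relies on Morse-Bott non-degeneracy of the tori, on the description of the flow by a Finsler metric, on the equality of Morse and Conley-Zehnder indices, and on invariance of local Morse homology. See \cite{FK} for a textbook account of the problem and \cite{Lee} for the spatial case.

A second route passes through the Ligon-Schaaf symplectomorphism \cite{LiS}. Frauenfelder-van Koert-Zhao \cite{FKZ} use it, together with a curvature computation by computer algebra, to find a strictly convex embedding, so that dynamical convexity follows from \cite{HWZ}. Mohebbi \cite{Moh} uses it to obtain a concave toric domain, to which one can apply the index computation for monotone toric domains of Gutt-Hutchings-Ramos \cite{GHR}.

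Our observation is that no symplectic normal form is needed. In dimension three the index is read off from winding numbers, and these can be computed in any smooth coordinates. In the complex amplitudes $z_1,z_2$ of the Levi-Civita oscillator the equations of motion are
\[
z_1'=i(h+r)z_1,\qquad z_2'=i(h-r)z_2,
\]
where $r$ is the distance to the primary and $-\frac12h^2$ is the Kepler energy. The theorem then comes down to the inequality $r<h$. The only fact from index theory that we use is the description of $\CZ$ by winding numbers.

The same computation gives the exact index of every orbit. This is not needed for Theorem~\ref{thm:main}. It combines the index formulas of \cite{AFFK} into one, which also holds at the degenerate circular orbits.

\begin{theorem}\label{thm:all}
On the same component, let $\gamma$ be any periodic orbit, with period $T$ in physical time and Kepler energy $E$. Let $\tau=2\pi(-2E)^{-3/2}$ be the period of a Kepler ellipse of energy $E$. With respect to a global trivialization of the contact structure,
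\[
\CZ(\gamma)=2\lceil T/\tau\rceil-1.
\]
\end{theorem}

\begin{remark}
Several ingredients are borrowed. The reduction of Kepler motion to a harmonic oscillator is due to Levi-Civita \cite{LC}, and it is classical that a symmetry produces a solution of the linearized equation. Our trivialization is a variant of the usual quaternionic frame of a hypersurface in $\R^4$, and the final count of windings is modelled on the toric one, see \cite{GHR}. The closest recent work is that of Liu-Salom\~ao \cite{LS}, who construct a frame on the whole three-sphere in which the linearized rotating Kepler flow turns positively. The turning rate along the circular orbits is computed both there and in \cite{AFFK}. We do not need a positive frame: along a non-circular orbit we follow just one linearized solution, and it is known in advance.
\end{remark}

\section{Levi-Civita regularization of the rotating Kepler problem}

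We use the conventions of \cite{AFFK} and identify $\R^2$ with $\C$, with real inner product $\langle\cdot,\cdot\rangle$. The symplectic form is $\sum dp_j\wedge dq_j$, and the Hamiltonian is
\[
H=E+L,\qquad E=\tfrac12|p|^2-\frac1{|q|},\qquad L=\langle p,iq\rangle .
\]
A circular orbit is retrograde if $L>0$ and direct if $L<0$. Fix $c>\frac32$ and put $r=|q|$. We have $H=\frac12|p+iq|^2-\frac1r-\frac12r^2$, and $-\frac1r-\frac12r^2$ increases to its maximum $-\frac32$ at $r=1$ and then decreases. So the bounded component of $\{H=-c\}$ is the part where $r<1$.

The Levi-Civita map $q=2v^2$, $p=u/\bar v$ pulls back the form $-\langle q,dp\rangle$ to $4\lambda$, where
\[
\lambda=\tfrac12\big(\langle u,dv\rangle-\langle v,du\rangle\big),\qquad \om:=d\lambda=\sum du_j\wedge dv_j .
\]
In these coordinates $r=2|v|^2$ and $L=2\langle u,iv\rangle$. On the energy level $E=-c-L$, and from now on $E$ denotes this smooth function of $(u,v)$. Set
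\[
K:=|v|^2(H+c)=\tfrac12|u|^2-E|v|^2-\tfrac12,\qquad \Sigma:=\{K=0,\ r<1\}\subset\C^2 .
\]
The regularized bounded component is $\Sb=\Sigma/\{\pm1\}$, with the form induced by $4\lambda$. This is the same as Moser's regularization, since the Levi-Civita map extends to a double cover from $\C^2\setminus\{0\}$ onto the complement of the zero section in $T^*S^2$, see \cite{FK}.

The Hamiltonian vector field $X$ of $K$, defined by $\om(X,\cdot)=-dK$, gives the equations
\begin{equation}\label{eq:uv}
u'=2Ev+iru,\qquad v'=u+irv .
\end{equation}
The prime refers to the regularized time $s$, which is related to physical time by $dt=2r\,ds$. The rotations $(u,v)\mapsto e^{i\theta}(u,v)$ are generated by $L/2$ and preserve $K$. Hence they commute with the flow, and $L$ and $E$ are constant along trajectories.

\section{The oscillator and its circular orbits}

Equations \eqref{eq:uv} describe an oscillator of frequency $h:=\sqrt{-2E}$ which is being rotated with angular speed $r$. Its complex amplitudes are
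\[
z_1:=u+ihv,\qquad z_2:=\bar u+ih\bar v .
\]

\begin{lemma}\label{lem:phases}
On $\Sigma$ we have $-2E>1$, so that $r<1<h$. The map $z=(z_1,z_2)$ is a diffeomorphism from $\Sigma$ onto $S^3:=\{|z_1|^2+|z_2|^2=2\}$, and it transforms \eqref{eq:uv} into
\begin{equation}\label{eq:z}
z_1'=i(h+r)z_1,\qquad z_2'=i(h-r)z_2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\{K=0\}$ we use $c>\frac32$, then $(L+1)^2\geq0$, and then Cauchy-Schwarz to get
\[
2+2E<-2L-1\leq L^2\leq4|u|^2|v|^2=2r+2Er^2 .
\]
Thus $r\neq1$ on $\{K=0\}$, and $r<1$ implies $-2E>\frac2{1+r}>1$. So $\Sigma$ is contained in $N:=\{K=0,\ -2E>1\}$.

Wherever $E<0$ we have
\begin{equation}\label{eq:moduli}
|z_1|^2+|z_2|^2=2+4K,\qquad |z_1|^2-|z_2|^2=2hL=h^3-2ch .
\end{equation}
On $[1,\infty)$ the function $h^3-2ch$ is convex, starts at $1-2c<-2$ and tends to infinity. It therefore takes each value in $[-2,2]$ exactly once, with positive derivative. So for $z\in S^3$ the equation $h^3-2ch=|z_1|^2-|z_2|^2$ defines a smooth function $h>1$, and
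\begin{equation}\label{eq:inverse}
u=\frac{z_1+\bar z_2}{2},\qquad v=\frac{z_1-\bar z_2}{2ih}
\end{equation}
is a smooth inverse of $z\colon N\to S^3$. In particular $N$ is connected. It avoids $r=1$ and contains the points with $v=0$, $|u|=1$, so $N=\Sigma$. Finally, \eqref{eq:z} follows from \eqref{eq:uv} because $h'=0$.
\end{proof}

By \eqref{eq:moduli} we have $|L|\leq1/h<1$ on $\Sigma$, so $\lambda(X)=\frac12(1+rL)>0$. Thus $\lambda$ is a contact form on $\Sigma$, and $X$ is a positive multiple of its Reeb field. We identify $\Sigma$ with $S^3$ by means of $z$. The deck transformation of $\Sigma\to\Sb\cong\RP^3$ is then $z\mapsto-z$.

Equations \eqref{eq:inverse} and \eqref{eq:z} give
\begin{equation}\label{eq:r}
r=\frac{1-\operatorname{Re}(z_1z_2)}{h^2},\qquad (z_1z_2)'=2ih\,z_1z_2 .
\end{equation}
Hence $r$ is constant along a trajectory exactly when $z_1z_2=0$, and it never vanishes identically. By \eqref{eq:moduli}, the circle $\{z_2=0\}$ is retrograde and the circle $\{z_1=0\}$ is direct. Both are invariant under $z\mapsto-z$, so each covers the corresponding circular orbit in $\Sb$ twice.

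\section{Main argument}

We first write down a global trivialization and show that in it a linearized solution turns at the same rate as $z_1z_2$. The theorem then follows by counting the turns of $z_1$ and of $z_2$.

\subsection{The linearized flow}
Consider the complex-valued $1$-form
\[
\beta:=(h+r)z_1\,dz_2-(h-r)z_2\,dz_1 .
\]
At a point of $S^3$ it is a non-zero complex linear functional on $\C^2$ with kernel $\C X$. The vector $iX$ is not tangent to $S^3$, because $(h+r)|z_1|^2+(h-r)|z_2|^2>0$. So $\beta$ trivializes the plane bundle $T\Sigma/\R X$.

This trivialization takes the orientation given by $\om$ to that of $\C$. By connectedness it suffices to check this at $z=(\sqrt2,0)$, where $dh=0$. There $\beta$ maps the tangent vectors $(0,1)$ and $(0,i)$ to positive multiples of $1$ and $i$. By \eqref{eq:inverse} their $(u,v)$-components are $(\frac12,\frac i{2h})$ and $(-\frac i2,\frac1{2h})$, and on this pair $\om$ has the value $\frac1{2h}>0$.

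Now take a trajectory $z\colon[0,\sigma]\to\Sigma$. For a solution $\zeta(s)\in T_{z(s)}\Sigma$ of the linearized equation which is not parallel to $X$, let $2\pi\Delta(\zeta)$ be the total change of $\arg\beta(\zeta(s))$. By Appendix~\ref{app}, the numbers $\Delta(\zeta)$ fill a compact interval $I$ of length less than $\frac12$, and if the trajectory closes up in $\Sb$ then its index is
\begin{equation}\label{eq:index}
\CZ=\lceil\min I\rceil+\lceil\max I\rceil-1 .
\end{equation}

\begin{lemma}\label{lem:turn}
Put $k:=h\sigma/\pi$. Then $k\in I$. If the trajectory is circular, then $I=\{k\}$.
\end{lemma}

\begin{proof}
Suppose that $z_1z_2\neq0$. The rotations commute with the flow, so their generator $Y=(iz_1,-iz_2)$ solves the linearized equation. We have
\[
\beta(Y)=-2ih\,z_1z_2\neq0 .
\]
By \eqref{eq:r} its argument grows at the rate $2h$, so $\Delta(Y)=k$.

Suppose that $z_2=0$. Linearizing the second equation in \eqref{eq:z} gives $\zeta_2'=i(h-r)\zeta_2$. So for every $\zeta$ the argument of $\beta(\zeta)=(h+r)z_1\zeta_2$ grows at the rate $(h+r)+(h-r)=2h$. If $z_1=0$, the same holds with $\zeta_1'=i(h+r)\zeta_1$ and $\beta(\zeta)=-(h-r)z_2\zeta_1$.
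\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\gamma$ is contractible, it lifts to a closed trajectory $z\colon[0,\sigma]\to\Sigma$. Set
\[
m:=\frac1{2\pi}\int_0^\sigma(h+r)\,ds,\qquad n:=\frac1{2\pi}\int_0^\sigma(h-r)\,ds .
\]
Since $0\leq r<h$ and $r$ does not vanish identically,
\[
m>n>0,\qquad m+n=k .
\]
By \eqref{eq:z}, $m$ is an integer if $z_1\neq0$, and $n$ is an integer if $z_2\neq0$. We apply Lemma~\ref{lem:turn} and \eqref{eq:index} in each of the three cases.
\begin{itemize}
\item If $\gamma$ is not circular, then $m$ and $n$ are integers, so $k\geq3$. Hence $\min I>\frac52$ and $\CZ(\gamma)\geq5$.
\item If $\gamma$ is circular and direct, then $n$ is an integer, so $k>2$. Hence $\CZ(\gamma)=2\lceil k\rceil-1\geq5$.
\item If $\gamma$ is circular and retrograde, then $m$ is an integer, $\gamma$ is the $2m$-fold cover of the simple orbit, and $m<k<2m$. Hence $\CZ(\gamma)=2\lceil k\rceil-1$ equals $3$ for $m=1$ and is at least $5$ for $m\geq2$.
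\end{itemize}
This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:all}}

Lift $\gamma$ to a trajectory $z\colon[0,\sigma]\to\Sigma$ with $z(\sigma)=\pm z(0)$. Then $z_1z_2$ returns to its initial value, so by \eqref{eq:r} its integral over $[0,\sigma]$ vanishes. Hence $T=\int_0^\sigma2r\,ds=2\sigma/h^2$, which means that $T/\tau=h\sigma/\pi=k$. For circular orbits the theorem now follows from Lemma~\ref{lem:turn} and \eqref{eq:index}.

If $\gamma$ is not circular, then $k$ is an integer by \eqref{eq:r}, and $k\in I$. It remains to show that $\max I=k$. Keep $k$ fixed and let each point $w\in\Sigma$ flow for the time $\pi k/h(w)$. By \eqref{eq:z} and \eqref{eq:r} the resulting map is
\[
w\longmapsto(-1)^k\big(e^{i\theta}w_1,\,e^{-i\theta}w_2\big),\qquad \theta=\frac{\pi k}{h(w)^3}.
\]
At $w=z(0)$ we have $\theta\in\pi\Z$. So on $\Sb$, modulo $X$, the linearized return map of $\gamma$ is $M\zeta=\zeta+d\theta(\zeta)Y$. Since $\om(\zeta,Y)=\frac12dL(\zeta)=\frac12h\,dh(\zeta)$, we find
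\[
\om(\zeta,M\zeta)=-\frac{3\pi k}{2h^3}\,dh(\zeta)^2\leq0 .
\]
As $\beta$ preserves orientation, this says that $\sin2\pi\Delta(\zeta)\leq0$. Together with $|\Delta(\zeta)-k|<\frac12$ it gives $\Delta(\zeta)\leq k$. Thus $I\subset(k-\frac12,k]$ and $\CZ(\gamma)=2k-1$. \qed

\begin{remark}
For the orbits in the torus $T_{k,l}$ of \cite{AFFK} we have $T/\tau=k$, so the index is $2k-1$. For the $j$-fold cover of a circular orbit we have $r=h^{-2}$ and $(h\pm r)\sigma=\pi j$, so the index is $2\lceil jh^3/(h^3\pm1)\rceil-1$, with the upper sign in the retrograde case. These values agree with those of \cite{AFFK}. They also show that uniqueness in Theorem~\ref{thm:main} must refer to contractible orbits, as it does in \cite{AFFK}: for large $c$ the simple direct orbit has index $3$.
\end{remark}

\appendix

\section{The Conley-Zehnder index and winding numbers}\label{app}

Let $\psi(s)$, $s\in[0,\sigma]$, be a smooth path of symplectic linear maps of $\R^2=\C$ which starts at the identity. For $w\neq0$ let $2\pi\Delta(w)$ be the total change of $\arg(\psi(s)w)$. We use the following standard description of the index, see \cite[Section 2.1]{Hry}, where its agreement with the spectral definition of \cite{HWZ} is proved also for degenerate paths. The values of $\Delta$ form a compact interval $I$ of length less than $\frac12$, and for all small $\epsilon>0$
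\[
\CZ(\psi)=
\begin{cases}
2j&\text{if } j\in I-\epsilon,\\
2j+1&\text{if } I-\epsilon\subset(j,j+1),
\end{cases}
\qquad j\in\Z .
\]
The first case means $\min I\leq j<\max I$, and the second means $I\subset(j,j+1]$. In both cases the value is the one in \eqref{eq:index}.

The index of a periodic Reeb orbit is that of the linearized Reeb flow on $\xi=\ker\lambda$, written in a symplectic trivialization. For a contractible orbit the trivialization has to extend over a spanning disk, which a global one does. The projection $\xi\to T\Sigma/\R X$ is a symplectic isomorphism. On this quotient the linearized flows of $X$ and of the Reeb field agree up to the parametrization of time, since a time change alters the linearized flow only by multiples of $X$. An orientation preserving trivialization of a symplectic plane bundle becomes symplectic after multiplication by a positive function, and this changes no arguments. So $I$ may be computed from $X$ and $\beta$.

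Finally, $\beta$ is invariant under $z\mapsto-z$ and hence descends to $\Sb$. Since $H^1(\RP^3;\Z)=0$, any two global symplectic trivializations on $\Sb$ are homotopic, and they give the same index for non-contractible orbits as well.

\end{document}
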